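# Artin group actions on threefolds by way of line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szendrői proved that a finite type Artin group acts on the derived category of a threefold containing a Dynkin configuration of ruled surfaces, and that the action extends over deformations of the threefold. This paper gives a short proof of his theorem, for all Dynkin types. The invertibility of the generators and the braid relations both follow from one elementary criterion for a kernel to be the identity. The criterion is checked by following the degrees of finitely many line bundles through Atiyah flops.

## Introduction

The aim of this paper is to simplify the proof of the main theorem of Szendrői's paper [Sz]. That theorem concerns a threefold $X$ fibred over a curve in resolved Kleinian singularities, whose exceptional surfaces meet according to a Dynkin diagram $\Xi$. It says that the structure sheaves of certain correspondences generate an action of the Artin group $B_\Xi$ on $D^b(X)$. The action extends to a family of deformations of $X$, where it covers an action of the reflection group on the base.

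The original proof takes the invertibility of the generators from Horja [Ho] and Bondal–Orlov [BO]. It then computes both sides of each braid relation on general and special members of the family, and compares them in a Hilbert scheme.

Here no composite kernel is computed directly. I work on the total space of the universal deformation of the surface fibre, where the generators are Atiyah flops. A word in the generators and their would-be inverses which is trivial in the reflection group gives a kernel equal to the identity outside codimension two. By Lemma 3.1, it is the identity everywhere as soon as it takes $n+1$ specified line bundles to line bundles, where $n$ is the number of exceptional curves in the surface. This reduces every relation to a short calculation with the numbers $0$ and $\pm1$.

Related braid relations have been proved in several ways. Seidel–Thomas [ST] use spherical twists, Cautis–Kamnitzer [CK] use categorical Lie algebra actions, and Donovan–Wemyss [DW] follow skyscraper sheaves through threefold flops by noncommutative methods. Two approaches are closer to the present one. Riche [Ri] and Bezrukavnikov–Riche [BR] construct an action on the whole Grothendieck resolution; in [BR] the relations are tested on line bundles indexed by all dominant weights, and further actions are obtained by base change. Donovan–Segal [DS] treat the universal deformation in type $A$, using toric GIT and window subcategories generated by line bundles.

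From these works I take the ideas of working on a universal family, of testing on line bundles, and of controlling maps between line bundles outside codimension two (see [DS, §2.1]). The new ingredient is Lemma 3.1. It does not assume that the kernel is invertible, and it needs no generation or Ext-vanishing statement for the test bundles. Only definitions are taken from [Sz].

**Structure of the paper** Sections 1 and 2 recall the groups and the classical geometry. Section 3 discusses kernels and proves the criterion. The relations are verified in Section 4.1 and the main theorem is deduced in Section 4.2. Section 4.3 is a supplement on faithfulness.

**Conventions** Varieties are complex and quasiprojective. A smooth family is a smooth morphism of smooth varieties. The structure sheaf of a diagonal is written $\mathbf 1$. A complex is called a line bundle if it is isomorphic to one placed in degree zero.

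## 1. Diagrams and their Artin groups

Let $\Delta$ be a simply laced Dynkin diagram with nodes $1,\dots,n$. Its reflection group $W_\Delta$ acts on the complex Cartan algebra $\mathfrak h$, and the simple reflection $r_i$ has fixed hyperplane $\Pi_i$. The Artin group of a diagram with labels $m_{ij}$ has a generator $R_i$ for each node, subject to
$$\underbrace{R_iR_j\cdots}_{m_{ij}}=\underbrace{R_jR_i\cdots}_{m_{ij}}.$$
Call a set $I$ of nodes of $\Delta$ *discrete* if no two of its elements are adjacent. For such $I$, put $r_I=\prod_{i\in I}r_i\in W_\Delta$ and $R_I=\prod_{i\in I}R_i\in B_\Delta$.

Let $A$ be a possibly trivial group of automorphisms of $\Delta$. As in [Sz], the pair $(A_{2m},\mathbb Z/2)$ is excluded, so all $A$-orbits are discrete. The orbits $I$ are the nodes of the quotient diagram $\Xi=\Delta/A$, and the corresponding $r_I$ generate its reflection group $W_\Xi\subset W_\Delta$. The following is classical.

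**Lemma 1.1.** *The elements $R_I\in B_\Delta$, for $I$ an $A$-orbit, satisfy the braid relations of $\Xi$.*

*Proof.* Let $I\ne J$ be orbits. According as $m_{IJ}=2,3,4,6$, the components of the subdiagram $I\cup J$ have type $A_1,A_2,A_3,D_4$. Thus $m_{IJ}$ is their Coxeter number. When a diagram with Coxeter number $h$ is split into two discrete sets $I$ and $J$, the alternating products $r_Ir_J\cdots$ and $r_Jr_I\cdots$ with $h$ factors are reduced words for the longest element [Bou, V §6, Ex. 2]. Reduced words for the same element are equal in the Artin group [Bou, IV §1.5]. ∎

## 2. The surfaces and the threefolds

### 2.1. The family $\mathcal Y$

Let $Y\to\mathbb C^2/\Gamma$ be the minimal resolution of the Kleinian singularity of type $\Delta$, with exceptional curves $E_1,\dots,E_n$. Its universal deformation has the following standard model [Sl]. Take the simple Lie algebra $\mathfrak g$ of type $\Delta$, its variety $\mathrm{Fl}$ of Borel subalgebras, and a Slodowy slice $\Sigma\subset\mathfrak g$ at a subregular nilpotent element. Put
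$$\mathcal Y=\{(x,\mathfrak b)\in\Sigma\times\mathrm{Fl}: x\in\mathfrak b\},\qquad \bar{\mathcal Y}=\Sigma\times_{\mathfrak h/W_\Delta}\mathfrak h .$$
The class $t$ of $x$ in $\mathfrak b/[\mathfrak b,\mathfrak b]=\mathfrak h$ defines maps $\mathcal Y\to\mathfrak h$ and $G\colon\mathcal Y\to\bar{\mathcal Y}$. The group $W_\Delta$ acts on $\bar{\mathcal Y}$ through the second factor. I use three classical facts about this family; see [Sl] and [KM, Theorem 1].

**(Y1)** The map $\mathcal Y\to\mathfrak h$ is a smooth family of surfaces with central fibre $Y$. The morphism $G$ is projective. On every fibre over $\mathfrak h$ it is a minimal resolution, and on the general fibre it is an isomorphism.

**(Y2)** A *line of type $i$* is a fibre of the $i$-th standard $\mathbb P^1$-fibration of $\mathrm{Fl}$. The lines of type $i$ which lie in fibres of $G$ sweep out a $\mathbb P^1$-bundle $C_i\to\Pi_i$ inside $\mathcal Y$, with central fibre $E_i$.

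**(Y3)** For discrete $I$, the $C_i$ with $i\in I$ are disjoint. Their rulings are contracted by
$$G_I\colon\mathcal Y\to\bar{\mathcal Y}_I,\qquad (x,\mathfrak b)\mapsto(x,\mathfrak p,t),$$
where $\mathfrak p\supset\mathfrak b$ is the parabolic subalgebra of type $I$. The involution $r_I$ acts on $\bar{\mathcal Y}_I$ through $t$. Along the image of $C_i$, the variety $\bar{\mathcal Y}_I$ is étale locally the product of a threefold node with $\Pi_i$.

Explicitly, the node in (Y3) arises as follows. In a local frame, the component $x_i$ of $x$ in the $i$-th $\mathfrak{sl}_2$ quotient of $\mathfrak p$ is a traceless matrix. Its eigenvalues are $\pm t_i$, where $2t_i$ is the $i$-th simple root evaluated on $t$. Put $M=x_i-t_i$. By transversality of the slice, $M$ and the component of $t$ along $\Pi_i$ define a map to $\{\det M=0\}\times\Pi_i$ which is étale near $M=0$. There, choosing $\mathfrak b\subset\mathfrak p$ amounts to choosing a line $\ell\subset\ker M$.

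By (Y1), the fibres of $G$ have dimension at most one. Let $\mathcal Y^\circ\subset\mathcal Y$ be the preimage of the smooth locus of $\bar{\mathcal Y}\to\mathfrak h$. It maps isomorphically onto that locus, so $W_\Delta$ acts on it. Its complement has codimension two.

Let $L_1,\dots,L_n$ be the pullbacks to $\mathcal Y$ of the fundamental line bundles of $\mathrm{Fl}$. They are globally generated, and $L_k\cdot E_i=\delta_{ik}$. The fibres of $G$ embed in $\mathrm{Fl}$, so every curve in such a fibre has positive degree on some $L_k$.

For discrete $I$, let
$$Z_I=\mathcal Y\times_{\bar{\mathcal Y}_I,\,r_I}\mathcal Y$$
be the fibre product of $G_I$ and $r_IG_I$, with projections $p,q\colon Z_I\to\mathcal Y$. It is the usual roof of an Atiyah flop:

**Proposition 2.1.**

1. *Both $p$ and $q$ are the blowup of $\mathcal Y$ along $\bigcup_{i\in I}C_i$, with the same exceptional divisors $F_i$. The map $q$ takes each fibre of $p|_{F_i}$ isomorphically to a ruling of $C_i$.*
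2. *$Z_I$ is flat over $\mathfrak h$.*
3. *Exchanging the factors preserves $Z_I$ and each $F_i$. The diagonal copy of $Y$ lies in $Z_I$, and $F_i$ restricts to the divisor $E_i$ on it.*

*Proof.* Away from the $C_i$ both projections are isomorphisms. Near $C_i$, the involution $r_I$ replaces $M$ by $x_i+t_i=-\operatorname{adj}M$, which kills a line $\ell'$ exactly when $\operatorname{im}M\subset\ell'$. So $p$ and $q$ are smooth pullbacks of
$$\{(M,\ell):M\ell=0\}\longleftarrow\{(M,\ell,\ell'):M\in\operatorname{Hom}(\mathbb C^2/\ell,\ell')\}\longrightarrow\{(M,\ell'):\operatorname{im}M\subset\ell'\}.$$
The outer spaces are rank two bundles over $\mathbb P^1$, and the middle one is the line bundle $\mathcal O(-1,-1)$ over $\mathbb P^1\times\mathbb P^1$. Each arrow blows up the zero section. This proves (1).

It follows that $Z_I$ is smooth of dimension $n+2$, with two-dimensional fibres over $\mathfrak h$. Hence it is flat. For (3), note that $r_I$ is an involution, that it acts trivially on the central fibre of $\bar{\mathcal Y}_I$, and that $F_i=p^{-1}(C_i)$ as a scheme. ∎

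### 2.2. The threefold $X$ and its deformations

I recall the construction of [Sz, §2]. The group $N_\Gamma=N_{\mathrm{GL}(2,\mathbb C)}(\Gamma)/\Gamma$ acts on the family $\mathcal Y\to\mathfrak h$. It acts on the base by scalars and diagram automorphisms, and permutes the $C_i$ accordingly.

Fix a smooth curve $B$ and a class in $H^1(B_{\text{ét}},N_\Gamma)$ whose monodromy group on $\Delta$ is $A$. Represent it by a cocycle on an étale cover $\{B_l\}$, acting on $\Delta$ through $A$. The cocycle glues the families $B_l\times\mathcal Y\to B_l\times\mathfrak h$ to a smooth family
$$\tilde{\mathcal X}\to\mathcal H$$
over the total space of a vector bundle $\mathcal H$ on $B$. For an $A$-orbit $I$, the glueing respects $G_I$ and commutes with $r_I$. In particular, $W_\Xi$ acts on $\mathcal H$.

Let $Q\subset H^0(B,\mathcal H)$ be a finite-dimensional $W_\Xi$-invariant subspace, and let $S\subset Q$ be any invariant open neighbourhood of $0$. Define $\mathcal X$ as the pullback of $\tilde{\mathcal X}$ along the evaluation map $B\times S\to\mathcal H$. Then $\mathcal X\to S$ is a smooth family of threefolds, and $X$ is its central fibre.

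For each orbit $I$, the map $G_I$ induces contractions $\mathcal X\to\bar{\mathcal X}_I$ and $X\to\bar X_I$. The generators considered in [Sz] are the sheaves
$$U_I=\mathcal O_{\mathcal X\times_{\bar{\mathcal X}_I,\,r_I}\mathcal X}.$$

## 3. Kernels

### 3.1. Relative kernels

Let $e\colon\mathcal X\to S$ be any smooth family. For an automorphism $w$ of $S$, write $\mathcal X\times_w\mathcal X$ for the fibre product $\{e(x_1)=w\,e(x_2)\}$. A *relative kernel over $w$* is an object $U\in D^b(\mathcal X\times_w\mathcal X)$ whose support is proper over both factors. It defines the functor
$$\Psi^U=\mathbf Rp_{1*}\big(U\otimes^{\mathbf L}p_2^*(-)\big).$$
Kernels $U$ over $w$ and $V$ over $w'$ have a product
$$UV=\mathbf Rp_{13*}\big(p_{12}^*U\otimes^{\mathbf L}p_{23}^*V\big)$$
over $ww'$, and $\Psi^{UV}\cong\Psi^U\Psi^V$. The invertible pairs $(U,w)$, up to isomorphism, form the group $\operatorname{Auteq}(\mathcal X/S)$. When the base is a point it is omitted from the notation. The order convention for products is immaterial below, since the braid relations are invariant under reversal.

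Three standard operations will be used. In the first two, a group acts on both bases, and the kernels lie over its elements.

**(K1)** Derived pullback along an equivariant map $S'\to S$ of smooth varieties preserves products and $\mathbf 1$.

**(K2)** If $S\to S''$ is smooth and equivariant, fibre products over $S$ are closed in fibre products over $S''$. Extension by zero preserves products and $\mathbf 1$. A kernel whose extension by zero is $\mathbf 1$ is itself $\mathbf 1$.

**(K3)** Exchanging the two factors preserves $\mathbf 1$ and reverses products.

The statements about products in (K1) and (K2) follow from base change and the projection formula; the squares involved are Tor-independent because the families are smooth. The last statement in (K2) holds because direct image under a closed embedding is exact and fully faithful on sheaves.

### 3.2. Recognizing the identity

Return to $G\colon\mathcal Y\to\bar{\mathcal Y}$. Call $\mathcal O_{\mathcal Y},L_1^{-1},\dots,L_n^{-1}$ the *test bundles*.

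**Lemma 3.1.** *Let $V\in D^b(\mathcal Y\times\mathcal Y)$ be supported set-theoretically in $\mathcal Y\times_{\bar{\mathcal Y}}\mathcal Y$, and isomorphic to $\mathbf 1$ on $\mathcal Y^\circ\times\mathcal Y$. If $\Psi=\Psi^V$ takes every test bundle to a line bundle, then $V\cong\mathbf 1$.*

*Proof.* There is an isomorphism $\Psi(\mathcal F)|_{\mathcal Y^\circ}\cong\mathcal F|_{\mathcal Y^\circ}$, natural in $\mathcal F$. Since $\mathcal Y$ is smooth and the complement of $\mathcal Y^\circ$ has codimension two, $\Psi(\mathcal O)\cong\mathcal O$.

Let $D$ be the divisor of a nonzero map $s\colon L_k^{-1}\to\mathcal O$. Then $\Psi(s)$ is a map of line bundles. Its divisor agrees with $D$ on $\mathcal Y^\circ$, and hence everywhere. Taking cones,
$$\operatorname{Supp}\Psi(\mathcal O_D)=D.\tag{1}$$

Fix a closed point $y\in\mathcal Y$, and let $V_y$ be the derived restriction of $V$ to $\{y\}\times\mathcal Y$. By Nakayama's lemma, its support is the fibre of $\operatorname{Supp}V$ over $y$. This lies in a fibre of $G$, so it is projective of dimension at most one.

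Suppose it contains a curve $C$, and choose $k$ with $L_k\cdot C>0$. As $L_k$ is globally generated, some $D\in|L_k|$ misses $y$ and contains no component of $\operatorname{Supp}V_y$. This $D$ meets $C$. Thus $V_y\otimes^{\mathbf L}\mathcal O_D$ has finite nonempty support, and therefore
$$\mathbf R\Gamma\big(V_y\otimes^{\mathbf L}\mathcal O_D\big)\neq0 .$$
By base change, the left side is the derived fibre of $\Psi(\mathcal O_D)$ at $y$. Since $y\notin D$, this contradicts (1).

So $p_1$, which is proper on $\operatorname{Supp}V$, is finite there. On coherent sheaves with this support, $p_{1*}$ has no higher direct images and kills no nonzero sheaf. Since $\mathbf Rp_{1*}V=\Psi(\mathcal O)\cong\mathcal O$, the complex $V$ is a sheaf with $p_{1*}V\cong\mathcal O$.

Finally let $\mathcal I$ be the ideal of the diagonal. Then $p_{1*}(\mathcal IV)$ is a subsheaf of $\mathcal O$ which vanishes on $\mathcal Y^\circ$, so it is zero. Hence $\mathcal IV=0$. Thus $V$ is a sheaf on the diagonal, and $p_{1*}V\cong\mathcal O$ says that $V\cong\mathbf 1$. ∎

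## 4. The Artin group action

### 4.1. Relations on the family of surfaces

For discrete $I$, define relative kernels over $r_I$ for the family $\mathcal Y\to\mathfrak h$ by
$$K_I^+=\mathcal O_{Z_I},\qquad K_I^-=\mathcal O_{Z_I}\Big(\sum_{i\in I}F_i\Big).$$
Write $K_i^\pm$ when $I=\{i\}$. The map $p$ is a blowup with smooth centre, and $\mathcal O_{F_i}(F_i)$ has degree $-1$ on the fibres of the $\mathbb P^1$-bundle $p|_{F_i}$. Hence
$$\mathbf Rp_*\mathcal O_{Z_I}\Big(\sum_{i\in I}\epsilon_iF_i\Big)\cong\mathcal O_{\mathcal Y}\qquad\text{if all }\epsilon_i\in\{0,1\}.\tag{2}$$

**Lemma 4.1.** *Let $L$ be a line bundle on $\mathcal Y$, with degrees $d_k=L\cdot E_k$.*

- *If $d_i\in\{0,-1\}$ for all $i\in I$, then $K_I^+$ takes $L$ to a line bundle.*
- *If $d_i\in\{0,1\}$ for all $i\in I$, then $K_I^-$ takes $L$ to a line bundle.*

*In both cases the new degrees are $d_k+\sum_{i\in I}d_i\,(E_i\cdot E_k)$. That is, each $d_i$ with $i\in I$ is added to the degrees at the adjacent nodes, and itself changes sign.*

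*Proof.* By Proposition 2.1(1), $q^*L$ has degree $d_i$ on the fibres of $p|_{F_i}$. So $q^*L\otimes\mathcal O(\sum d_iF_i)\cong p^*L'$ for a line bundle $L'$. By the projection formula, the two transforms of $L$ are
$$L'\otimes\mathbf Rp_*\mathcal O\Big(-\sum d_iF_i\Big)\qquad\text{and}\qquad L'\otimes\mathbf Rp_*\mathcal O\Big(\sum(1-d_i)F_i\Big).$$
Under the respective hypotheses, (2) shows that each is $L'$. Restricting $p^*L'$ to the diagonal $Y\subset Z_I$ gives $L'|_Y\cong L|_Y\otimes\mathcal O_Y(\sum d_iE_i)$, which yields the degrees. ∎

**Proposition 4.2.**

1. *$K_I^+$ is invertible, with inverse $K_I^-$.*
2. *$K_I^+\cong K_{i_1}^+\cdots K_{i_m}^+$ for every ordering $i_1,\dots,i_m$ of $I$. In particular, $K_i^+$ and $K_j^+$ commute if $i$ and $j$ are not adjacent.*
3. *$K_i^+K_j^+K_i^+\cong K_j^+K_i^+K_j^+$ if $i$ and $j$ are adjacent.*

*Proof.* The kernel $K_I^\pm$ is supported where $G(y_1)=r_IG(y_2)$. Over $\mathcal Y^\circ$ it is the structure sheaf of the graph of $r_I$. Consequently, any product $V$ of such kernels lying over $1\in W_\Delta$, extended by zero to $\mathcal Y\times\mathcal Y$, satisfies the first two hypotheses of Lemma 3.1. To prove $V\cong\mathbf 1$, it is therefore enough to start from each test bundle and check that Lemma 4.1 applies at every step. A test bundle has at most one nonzero degree, and that degree is $-1$.

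Both $K_I^+$ and $K_{i_1}^+\cdots K_{i_m}^+$ take a test bundle to a line bundle whose degrees on $I$ lie in $\{0,1\}$. For the product, this holds because each factor changes the sign of one degree on $I$ and leaves the other degrees on $I$ alone. Lemma 4.1 then applies to $K_I^-$, so
$$K_I^-K_I^+\cong\mathbf 1\cong K_I^-K_{i_1}^+\cdots K_{i_m}^+ .$$
The kernels $K_I^\pm$ are symmetric by Proposition 2.1(3), so (K3) turns the first isomorphism into $K_I^+K_I^-\cong\mathbf 1$. This proves the first two statements.

For the third, take $V=K_j^-K_i^-K_j^-K_i^+K_j^+K_i^+$ and follow the pair $(d_i,d_j)$. The pair $(0,0)$ never changes. The other two possibilities evolve as follows, each column showing the result of applying the next factor.

| start | $K_i^+$ | $K_j^+$ | $K_i^+$ | $K_j^-$ | $K_i^-$ | $K_j^-$ |
|---|---|---|---|---|---|---|
| $(-1,0)$ | $(1,-1)$ | $(0,1)$ | $(0,1)$ | $(1,-1)$ | $(-1,0)$ | $(-1,0)$ |
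| $(0,-1)$ | $(0,-1)$ | $(-1,1)$ | $(1,0)$ | $(1,0)$ | $(-1,1)$ | $(0,-1)$ |

Each $K^+$ meets degree $0$ or $-1$ at its own node, and each $K^-$ meets degree $0$ or $1$. Hence $V\cong\mathbf 1$. ∎

### 4.2. The main theorem

The next statement comprises Theorems 4.1 and 4.4 of [Sz]. There is no need to shrink the base: $S=Q$ is allowed.

**Theorem 4.3.** *Let $\mathcal X\to S$ be a family as in Section 2.2, with central fibre $X$. The kernels $U_I$ are invertible, and there are homomorphisms*
$$B_\Xi\longrightarrow\operatorname{Auteq}(\mathcal X/S)\qquad\text{and}\qquad B_\Xi\longrightarrow\operatorname{Auteq}(X)$$
*which send the generator at the node $I$ to $(U_I,r_I)$ and to $\mathcal O_{X\times_{\bar X_I}X}$ respectively.*

*Proof.* For an $A$-orbit $I$, the glueing of Section 2.2 preserves $Z_I$ and its divisor $\sum_{i\in I}F_i$. So the $K_I^\pm$ glue to relative kernels $\tilde K_I^\pm$ for $\tilde{\mathcal X}\to\mathcal H$. Both take $\mathcal O$ to $\mathcal O$, because the natural maps $\mathcal O\to\mathbf Rp_{1*}\tilde K_I^\pm$ are isomorphisms over each $B_l$, by (2).

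Let $V$ be $\tilde K_I^+\tilde K_I^-$, or $\tilde K_I^-\tilde K_I^+$, or a braid relator of $\Xi$ written with $\tilde K^+$ for the generators and $\tilde K^-$ for their inverses. By Proposition 4.2, Lemma 1.1 and (K1), $V$ becomes isomorphic to $\mathbf 1$ over every $B_l$. Being a line bundle on the diagonal is an étale local property, so $V$ is such a line bundle. That line bundle is $\Psi^V(\mathcal O)\cong\mathcal O$, and so $V\cong\mathbf 1$. Hence the $\tilde K_I^+$ define a homomorphism
$$B_\Xi\longrightarrow\operatorname{Auteq}(\tilde{\mathcal X}/\mathcal H).$$

Apply (K1) to the evaluation map $B\times S\to\mathcal H$, and then (K2) to $B\times S\to S$. This gives the first homomorphism. Applying (K1) to $\{0\}\to S$ gives the second.

By Proposition 2.1(2), $\tilde K_I^+$ is flat over $\mathcal H$. Its derived pullbacks are therefore the structure sheaves of the pulled-back fibre products, namely $U_I$ and $\mathcal O_{X\times_{\bar X_I}X}$. ∎

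### 4.3. A supplement on faithfulness

Szendrői also shows that the action on $X$ is faithful in types $A$ and $C$, by restricting to a surface and quoting [ST]. I claim no simplification of that argument, but record that with a later input it covers every type. It rests on two cited results:

- the map $B_\Xi\to B_\Delta$ of Lemma 1.1 is injective [Mi, Corollary 4.4];
- the spherical twists in the sheaves $\mathcal E_i=\mathcal O_{E_i}(-1)$ give a faithful action of $B_\Delta$ on $D^b(Y)$ [BT, Theorem 3.1].

**Proposition 4.4.** *The homomorphism $B_\Xi\to\operatorname{Auteq}(X)$ is injective.*

*Proof.* It factors through $\operatorname{Auteq}(X/B)$, by pullback along the zero section of $\mathcal H$. By (K2), an element of its kernel is already trivial there. Restricting to a point of $B$ shows that this element is killed by
$$B_\Xi\to B_\Delta\to\operatorname{Auteq}(Y),$$
where the second map sends $R_i$ to the central fibre $K$ of $K_i^+$.

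Setting $\operatorname{tr}M=0$ in the local model of Proposition 2.1 shows that $K$ is the structure sheaf of the reduced union of the diagonal and $E_i\times E_i$. So $K$ is an extension of $\mathbf 1$ by $\mathcal E_i\boxtimes\mathcal E_i$. The extension is not split, since $K$ is generated by one section. The derived dual of $\mathcal E_i$ is $\mathcal E_i[-1]$, so duality gives
$$\operatorname{Ext}^1(\mathbf 1,\mathcal E_i\boxtimes\mathcal E_i)\cong\operatorname{End}(\mathcal E_i)=\mathbb C .$$
Thus $K\cong\operatorname{Cone}\big(\mathbf 1\to\mathcal E_i\boxtimes\mathcal E_i^\vee[2]\big)[-1]$ for the canonical map, and this is the kernel of the inverse twist in $\mathcal E_i$. As $R_i\mapsto R_i^{-1}$ defines an automorphism of $B_\Delta$, the two cited results finish the proof. ∎
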